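\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optm}{\mathrm{OPT}^-}
\newcommand{\I}{\mathcal{I}}

\title{A Short Analysis of Greedy Round-Robin for Multiple Submodular Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Round-Robin is one of the simplest ways for competing agents to share a set of items. Amanatidis, Birmpas, Lazos, Leonardi, and Reiffenh\"auser proved that, among $n$ agents, a greedy agent with a monotone submodular objective and a $p$-system constraint secures a $1/(n+p)$ fraction of the best value available at their first turn. Their proof builds a mapping from the items the agent misses to the items the agent takes. We give a short, self-contained proof that needs no mapping. After $r$ turns at most $nr$ relevant items are gone and at most $pr$ are blocked, so one of the $(n+p)r+1$ heaviest can still be picked. The same count gives the known guarantees for cardinality constraints and robust instances. For non-monotone objectives it improves the factor $1/(4n+4p+2)$ to $1/(4n+2p)$.
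\end{abstract}

\section{Introduction}

When several parties want the same resources, a common remedy is to let them take turns. Nobody has to report any preferences, and everyone may choose however they like. The question is what a participant can count on when the others behave arbitrarily.

\citet{ABLLR24} study this question for $n$ agents, each maximizing a submodular function under a constraint of their own. Their main theorem (Theorem~3.1 in their paper) concerns an agent $i$ with a monotone objective and a $p_i$-system constraint. By choosing greedily, this agent obtains value at least $\optm_i/(n+p_i)$, where $\optm_i$ is the best value available at their first turn. Here we show that the theorem follows from one application of the pigeonhole principle per turn.

\smallskip
\noindent\textbf{Our Contribution.}
\begin{itemize}
\item \textbf{A short proof of the main theorem.} We prove the $1/(n+p_i)$ guarantee directly from the definitions (Theorem~\ref{thm:main}), for every real $p_i\ge1$, any tie-breaking, and any behavior of the other agents. One more line gives the $1/n$ guarantee for cardinality constraints (Theorem~\ref{thm:card}).

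\item \textbf{The same proof for the other variants.} Counting item--solution pairs instead of items handles non-monotone objectives and robust instances (Theorems~\ref{thm:nonmon} and~\ref{thm:robust}). This replaces both mapping lemmas of \citet{ABLLR24}, and it improves their non-monotone factors. It also applies to any number of simultaneous greedy solutions, where their analysis covers two.
\end{itemize}

\smallskip
\noindent\textbf{Technical Overview.}
The only previous proof we know of is that of \citet{ABLLR24}. It partitions the missed items of an optimal solution according to when and why each was lost, bounds the prefix unions of these classes, and redistributes the items among the agent's picks. It then uses the fact that greedy gains decrease over time to check that every item is assigned to a sufficiently valuable pick. The assignment is redesigned for cardinality constraints, and again for non-monotone objectives.

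We never ask when an item was lost or which pick should pay for it. We give fixed weights to the items of the agent's solution \emph{and} of the optimal solution, so that the total weight is the value of their union. Then we compare each turn, on its own, with the sorted list of weights. The partition, the assignment, and the monotonicity of the gains are all unnecessary. Including the agent's own items in the list also removes any special treatment of the last round.

\smallskip
\noindent\textbf{Related Work.}
The ingredients of our proof are classical; what we add is the way they are combined. For a single agent, the greedy algorithm on $p$-systems was analyzed by \citet{Jenkyns76} and \citet{KH78} for additive objectives, and by \citet{FNW78} for submodular ones; see also \citet[Appendix~B]{CCPV11}. From these works we take the fact that a feasible set $P$ blocks at most $p|P|$ items of another feasible set. Comparing greedy picks with a sorted list is the standard argument for matroids \citep{Gale68,Edmonds71}, and it is folklore for Round-Robin with additive valuations. Weighting items by their marginal values along an order goes back to \citet{Edmonds70}, and was recently used in fair division by \citet{FF26}.

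Round-Robin with submodular valuations and no constraints was studied by \citet{BK20}, \citet{ABLLR23}, and \citet{ACIS25}. The distinction between items that are taken and items that become infeasible, and the use of several reference sets, are from \citet{ABLLR24}. Building several greedy solutions at once is an idea of \citet{AKS22} and \citet{Kuhnle19}, developed for $p$-systems by \citet{FHK23}.

\section{Preliminaries}

Let $M=[m]$ be the set of items. For $f:2^M\to\mathbb{R}$, write $f(T\,|\,S)=f(S\cup T)-f(S)$ and $f(x\,|\,S)=f(\{x\}\,|\,S)$. The function is \emph{submodular} if $f(x\,|\,S)\ge f(x\,|\,T)$ whenever $S\subseteq T$ and $x\notin T$. It is \emph{monotone} if all marginal values are non-negative. Throughout, objectives are submodular and non-negative, with $f(\emptyset)=0$.

\begin{definition}
Let $\I$ be a non-empty family of subsets of $M$ that is closed under taking subsets; its members are called \emph{feasible}. A \emph{basis} of $T\subseteq M$ is a maximal feasible subset of $T$. For $p\ge1$, the family is a \emph{$p$-system} if $|A|\le p|A'|$ whenever $A$ and $A'$ are bases of the same set.
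\end{definition}

A \emph{cardinality constraint}, $\I=\{T:|T|\le k\}$, is a $1$-system.

\subsection{The Round-Robin Framework}

The protocol runs for $\lceil m/n\rceil$ rounds. In each round, agents $1,\dots,n$ play in this order, and each either takes one available item or passes. We fix an agent $i$ with objective $f$ and $p$-system $\I$, and assume nothing about the others. Let $M_i$ be the set of items available at the start of $i$'s first turn, and let
\[
\optm=\max\{f(O): O\in\I,\ O\subseteq M_i\}\,.
\]
We number the turns of agent $i$ from $0$. Thus, \emph{turn $r$ takes place exactly when $nr<m$}.

An agent with a monotone objective \emph{chooses greedily} as follows. If their current solution is $P$ (initially empty), they take an available item $x$ that maximizes $f(x\,|\,P)$ subject to $P\cup\{x\}\in\I$. They pass if there is no such item. Let $g_r\ge0$ be the gain in value at turn $r$, with $g_r=0$ if the agent passes or the turn does not take place. The final solution $S$ satisfies $f(S)=\sum_{r\ge0}g_r$.

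\section{Greedy Policies for Monotone Objectives}\label{sec:monotone}

We start with the main theorem.

\begin{theorem}[{\citealp[Theorem~3.1]{ABLLR24}}]\label{thm:main}
An agent with a monotone objective and a $p$-system constraint who chooses greedily ends with a solution $S$ of value $f(S)\ge\optm/(n+p)$.
\end{theorem}

\begin{proof}
Let $O\subseteq M_i$ be feasible with $f(O)=\optm$, and set $U=S\cup O$ and $c=n+p$. List the items of $S$ in the order they were picked, followed by those of $O\setminus S$. The \emph{weight} $w(x)$ of an item is its marginal value with respect to the items listed before it. The weights are non-negative and add up to $f(U)$. Sort them as $w_0\ge w_1\ge\cdots$, and pad this sequence with zeros. We claim that
\begin{equation}\label{eq:key}
g_r\ \ge\ w_{\lfloor cr\rfloor}\qquad\text{for every } r\ge0\,.
\end{equation}

If $cr\ge|U|$, the right-hand side is zero. Otherwise $nr<|U|\le m$, so turn $r$ takes place. Let $P$ be the agent's solution at the start of that turn. An item $x\in U$ that cannot be picked is of one of two kinds.
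\begin{itemize}
\item[(i)] It is \emph{gone}, that is, some agent (possibly $i$) has taken it. There are at most $nr$ such items, since $U\subseteq M_i$.
\item[(ii)] It is \emph{blocked}, that is, available but with $P\cup\{x\}\notin\I$. The set $B$ of blocked items avoids $S$, so it lies in $O$ and is feasible. As $P$ is a basis of $P\cup B$, we get $|B|\le p|P|\le pr$.
\end{itemize}
Hence one of the $\lfloor cr\rfloor+1$ heaviest items of $U$, say $x$, can be picked. All of $P$ is listed before $x$, so the greedy rule and submodularity give $g_r\ge f(x\,|\,P)\ge w(x)\ge w_{\lfloor cr\rfloor}$. This proves~\eqref{eq:key}.

Cutting the sorted sequence into blocks of length $c$, we conclude that
\begin{equation}\label{eq:sum}
\optm\le f(U)=\int_0^\infty w_{\lfloor z\rfloor}\,dz\ \le\ c\sum_{r\ge0}w_{\lfloor cr\rfloor}\ \le\ c\sum_{r\ge0}g_r=c\,f(S)\,.\qedhere
\end{equation}
\end{proof}

The integral is just the sum of the weights, written so that $c$ need not be an integer. For cardinality constraints, case (ii) disappears.

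\begin{theorem}[{\citealp[Theorem~3.3]{ABLLR24}}]\label{thm:card}
If $n\ge2$, an agent with a monotone objective and a cardinality constraint who chooses greedily ends with a solution $S$ of value $f(S)\ge\optm/n$.
\end{theorem}

\begin{proof}
Let $k$ be the cardinality bound, and repeat the proof with $c=n$. If $cr<|U|\le2k$, then $|P|\le r<k$, so no item is blocked.
\end{proof}

The count loses nothing: for integer $p$, the factor of Theorem~\ref{thm:main} is attained.

\begin{example}
Take items $x,x',b_1,\dots,b_p,y_2,\dots,y_n$, and give agent $1$ the objective
\[
f(T)=\min\{1,|T\cap\{x,x'\}|\}+|T\setminus\{x,x'\}|\,.
\]
A set is feasible unless it contains both $x$ and some $b_t$. An infeasible set with $q$ of the items $b_t$ has two bases, of sizes $u+1$ and $u+q$ for some $u\ge0$, so this is a $p$-system. Suppose that agent $1$ starts with $x$, and each agent $j\ge2$ then takes $y_j$. Agent $1$ ends with value $1$, whereas $\optm=f(M\setminus\{x\})=n+p$.
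\end{example}

\section{Handling Non-Monotone Objectives}\label{sec:nonmon}

Section~\ref{sec:monotone} is complete as it stands. We now show that its argument also yields the other greedy guarantees.

An agent \emph{chooses greedily with $\ell$ solutions} if they maintain $\ell$ disjoint feasible sets, initially empty, as follows. Let $P_1,\dots,P_\ell$ be the current sets. Among the pairs $(x,j)$ with $x$ available and $P_j\cup\{x\}\in\I$, the agent selects one that maximizes $f(x\,|\,P_j)$ and adds $x$ to $P_j$. They pass if there is no such pair or the maximum is negative. The final solutions $S_1,\dots,S_\ell$ satisfy $\sum_jf(S_j)=\sum_rg_r$, where again $g_r\ge0$ is the gain at turn $r$. For $\ell=1$ and monotone $f$, this is the policy of Section~\ref{sec:monotone}.

For $\ell=2$, it is the policy of \citet{ABLLR24}, except that their pseudocode does not exclude negative gains. We exclude them, as \citet{FHK23} do, because otherwise no positive guarantee holds.\footnote{Let $n=1$ and $M=\{u_1,u_2,v_1,v_2\}$, and let $f(T)$ count the indices $j$ with $u_j\in T$ and $v_j\notin T$ (a directed cut function). Allow at most one item from each of $\{u_1,v_2\}$ and $\{u_2,v_1\}$. The agent may put $u_1$ in the first solution and $u_2$ in the second. If forced to continue, they end with $\{u_1,v_1\}$ and $\{u_2,v_2\}$. Both have value $0$, while $\optm=2$.}

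\begin{theorem}\label{thm:nonmon}
An agent with a possibly non-monotone objective and a $p$-system constraint who chooses greedily with $\ell\ge2$ solutions obtains
\[
\max_jf(S_j)\ \ge\ \frac{\ell-1}{\ell\,(\ell n+p)}\,\optm\,.
\]
For $\ell=2$ the bound is $\optm/(4n+2p)$. It improves to $\optm/(4n)$ for a cardinality constraint when $n\ge2$.
\end{theorem}

The corresponding denominators in Theorems~5.1 and~5.4 of \citet{ABLLR24} are $4n+4p+2$ and $4n+2$. The proof uses the following lemma with $a=1$; larger values of $a$ are needed in Section~\ref{sec:robust}.

\begin{lemma}\label{lem:general}
Suppose that the agent chooses greedily with $\ell\ge1$ solutions, and let $O_1,\dots,O_a$ be disjoint feasible subsets of $M_i$. Then
\[
\sum_{j=1}^{\ell}\sum_{h=1}^{a}f(S_j\cup O_h)\ \le\ (c+a-1)\sum_{j=1}^{\ell}f(S_j)
\]
holds with $c=\ell n+ap$. For a cardinality constraint, it also holds with $c=\ell\max\{n,a+1\}$.
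\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nonmon}]
For any set $O$, non-negativity, submodularity, and the disjointness of the $S_j$ give
$0\le f(O\cup S_1\cup\dots\cup S_\ell)\le f(O)+\sum_jf(S_j\,|\,O)$. Rearranging yields a known inequality \citep[cf.][]{BFNS14,FHK23}:
\begin{equation}\label{eq:disjoint}
(\ell-1)f(O)\ \le\ \sum_{j=1}^{\ell}f(S_j\cup O)\,.
\end{equation}
Let $O$ attain $\optm$. By Lemma~\ref{lem:general} with $a=1$, the right-hand side is at most $c\,\ell\max_jf(S_j)$. Here $c=\ell n+p$, or $c=\ell n$ for a cardinality constraint with $n\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
Let $U$ be the set of pairs $(x,j)$ with $x\in S_j\cup O_1\cup\dots\cup O_a$. If $x\in S_j$, the weight $w(x,j)$ is the gain made when $x$ was picked. If $x\in O_h\setminus S_j$, it is the marginal value of $x$ with respect to $S_j\cup\{y\in O_h:y<x\}$. The total weight is
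\[
W=\sum_j\Big(f(S_j)+\sum_hf(O_h\,|\,S_j)\Big)=\sum_{j,h}f(S_j\cup O_h)-(a-1)\sum_jf(S_j)\,,
\]
so we must show that $W\le c\sum_rg_r$. Sort the numbers $\max\{w(x,j),0\}$ as $w_0\ge w_1\ge\cdots$, and pad with zeros. Their sum is at least $W$, so by the summation in~\eqref{eq:sum} it suffices to prove~\eqref{eq:key}.

We may assume that $cr<|U|$. Then $\ell nr\le cr<\ell m$, so turn $r$ takes place. Let $P_1,\dots,P_\ell$ be the solutions at its start. At most $\ell nr$ pairs of $U$ involve an item that is gone. For each $j$ and $h$, the argument in (ii) shows that $P_j$ blocks at most $p|P_j|$ items of $O_h$, and it blocks no item of $S_j$. Thus at most $ap\sum_j|P_j|\le apr$ pairs are blocked. For a cardinality bound $k$ and $c=\ell\max\{n,a+1\}$, no pair is blocked, because $|U|\le\ell(a+1)k\le ck$ forces $r<k$.

In either case at most $cr$ pairs are ruled out, so one of the $\lfloor cr\rfloor+1$ heaviest pairs, say $(x,j)$, can be picked. Its weight is a marginal value with respect to a superset of $P_j$. Therefore
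\[
g_r\ \ge\ \max\{f(x\,|\,P_j),0\}\ \ge\ \max\{w(x,j),0\}\ \ge\ w_{\lfloor cr\rfloor}\,.\qedhere
\]
\end{proof}

\citet{ABLLR24} suspected that using more than two solutions could save a constant factor, and Theorem~\ref{thm:nonmon} confirms this for large $p$. With $u=\lceil\sqrt{1+p/n}\,\rceil$ and $\ell=u+1$, the ratio is
\[
\frac{\ell(\ell n+p)}{\ell-1}=p+2n+un+\frac{n+p}{u}\ \le\ p+3n+2\sqrt{n(n+p)}\,.
\]
For $n=1$, this recovers the ratio $p+O(\sqrt p)$ of \citet{FHK23}.

\subsection{Guarantees for Robust Instances}\label{sec:robust}

The dependence on $n$ fades when many disjoint good solutions are available.

\begin{theorem}\label{thm:robust}
Suppose that $M_i$ contains $a=\gamma n$ disjoint feasible sets of average value $\mu$. A greedy agent with a $p$-system constraint obtains value at least
\begin{itemize}
\item $\mu/(p+1+1/\gamma)$, if the objective is monotone;
\item $\mu/\max\{2,1+1/\gamma\}$, if the objective is monotone and the constraint is a cardinality constraint;
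\item $\mu/(2(p+1+2/\gamma))$ from the better of two solutions, if the objective is non-monotone.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:general} to these sets. With $\ell=1$, monotonicity gives $a\mu\le(c+a-1)f(S_1)$. Here $c+a-1$ equals $n+a(p+1)-1$, or $\max\{n+a-1,2a\}$ for a cardinality constraint. With $\ell=2$, inequality~\eqref{eq:disjoint} gives $a\mu\le2(2n+a(p+1)-1)\max_jf(S_j)$. Dividing by $a$ proves all three bounds.
\end{proof}

\citet{ABLLR24} call the remaining instance $(\gamma n,\beta)$-robust when such sets exist with $\mu\ge\opt/\beta$, where $\opt$ is the agent's optimal value. The first two bounds then give their Theorem~3.8. The third gives their Theorem~5.9, with $p$ in place of $2p$.

\section{Discussion and Open Questions}

The proof uses only two facts about the process: after $r$ turns, at most $nr$ items are gone, and at most $pr$ items of any feasible set are blocked. The denominator $n+p$ is the sum of these two rates. We have not revisited the fair division, randomization, and hardness results of \citet{ABLLR24}. Two questions seem natural.

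\smallskip
\noindent\textit{The non-monotone factor.} For fixed $p$ and large $n$, our ratio is $4n+O(1)$, against $n+O(1)$ for monotone objectives. Can a deterministic polynomial-time policy reduce the leading constant?

\smallskip
\noindent\textit{Other picking sequences.} For a general order of turns, $nr$ is replaced by the number of picks made between the agent's turns $0$ and $r$. Which orders give the best guarantees when agents have different constraints or entitlements?

\end{document}
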